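\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ands}{\quad\mbox{and}\quad}
\newcommand{\kernel}{{\mathrm{Ker}}}
\newcommand{\Dom}{{\mathrm{Dom}}}
\newcommand{\Ran}{{\mathrm{Ran}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BT}{{\mathbb T}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BD}{{\mathbb D}}
\newcommand{\BP}{{\mathbb P}}
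\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\ov}[1]{{\overline{#1}}}
\newcommand{\inn}[2]{\langle #1,#2 \rangle}
\newcommand{\wtil}[1]{{\widetilde{#1}}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vph}{\varphi}
\newcommand{\om}{\omega}

\begin{document}

\title[Symmetric Toeplitz operators with unbounded symbol]{Symmetric Toeplitz operators with unbounded symbol: selfadjoint extensions and their spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the symmetric Toeplitz operator on $H^2$ defined by a real symbol $\om$ with $\log(1+|\om|)\in L^1$. Its deficiency indices are related to the passages of $\om$ through infinity. When the indices are finite and equal, the absolutely continuous part of every selfadjoint extension is determined and the singular part is located. For Hermitian Toeplitz matrices with square summable rows, divergence of a logarithmic integral is shown to be the exact condition on the distribution of $\om$ that guarantees selfadjointness. Just beyond this condition the theorems of Hartman--Wintner and Rosenblum fail completely: there is a nonscalar Hermitian Toeplitz matrix, with $\exp|\om|^\al$ integrable for all $0<\al<1$, that has an orthonormal basis of eigenvectors.
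\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the spectral theory of Toeplitz operators on $H^2$ whose symbol is real, but possibly unbounded in both directions. For rational symbols with poles on the unit circle $\BT$, Groenewald, ter Horst, Jaftha and Ran \cite{GtHJR3} determined when the resulting symmetric operator has a selfadjoint extension. We take up this question for arbitrary symbols, and go on to study the spectra of the extensions.

We start with some notation. Let $m$ be normalized Lebesgue measure on $\BT$, let $\BP$ be the Riesz projection and let $N^+$ be the Smirnov class of the unit disc $\BD$. Write $\cL$ for the class of real measurable functions $\om$ on $\BT$ with $\log(1+|\om|)\in L^1$. These are exactly the real $\om$ for which $\om f\in L^2$ for some nonzero $f\in H^2$. For $\om\in\cL$ define $T_\om\,(H^2\to H^2)$ by
\begin{equation}\label{Tom}
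\Dom(T_\om)=\{f\in H^2\mid \om\ov{f}-\ov{g}\in zN^+ \mbox{ for some } g\in H^2\},\quad T_\om f=g.
\end{equation}
The adjoint $T_\om^*$ is the closure of the symmetric operator $f\mapsto\BP(\om f)$, and $T_\om^*\subset T_\om$; see Lemma \ref{L:basic}. For rational $\om$ these are the operators of \cite{GtHJR3}. For $\om\in L^2$ they are the minimal and the maximal operator of the Toeplitz matrix $(\widehat{\om}(j-k))_{j,k\geq0}$. The deficiency indices of $T_\om^*$ are $n_\pm=\dim\kernel(T_\om\mp i)$.

For $t\in\BR$ set $\mu(t)=k$ if, up to a null set, $\{\om<t\}$ is a union of $k$ proper arcs with disjoint closures. Set $\mu(t)=0$ if this set has measure $0$ or $1$, and $\mu(t)=\infty$ in all other cases.

The classical theory deals with nonconstant semibounded $\om\in L^1$. In that case the Friedrichs extension of $T_\om^*$ has no eigenvalues, it is absolutely continuous, and its spectral multiplicity is $\mu(t)$. These results go back to Hartman and Wintner \cite{HW54}, Rosenblum \cite{R60,R65} and Ismagilov \cite{I63}; see \cite{SY20} for a recent account. For every $\om\in\cL$, Rovnyak \cite{R69} constructed a generalized resolvent and computed the spectral invariants of its minimal dilation. This gives one selfadjoint extension, which in general acts in a space larger than $H^2$, and it settles the case where $T_\om$ is selfadjoint. Deficiency indices have been computed for analytic symbols \cite{Helson} and for rational symbols \cite{GtHJR3,C20}. In what follows, selfadjoint extensions always act in $H^2$.

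To state our first result, put $\cH u(z)=\int\frac{\zeta+z}{\zeta-z}u(\zeta)\,dm(\zeta)$ for $u\in L^1$, and $\om^\pm=\max\{\pm\om,0\}$. The functions
\[
G_\pm=\exp(\mp i\,\cH(\arctan\om))
\]
have positive real part, so $\re G_\pm$ is the Poisson integral of a positive measure. Let $\si_\pm$ be the singular part of this measure, and let $\ka_\pm\in\{0,1,\ldots,\infty\}$ be the number of points in the support of $\si_\pm$.

\begin{theorem}\label{T:main1}
Let $\om\in\cL$. Then there is a $d\in\{0,1,\ldots,\infty\}$ such that
\[
n_+=d+\ka_-\ands n_-=d+\ka_+.
\]
Hence $T_\om^*$ has a selfadjoint extension if and only if $\ka_+=\ka_-$ or $d=\infty$. Moreover, $\zeta\in\BT$ is an atom of $\si_\pm$ if and only if
\begin{equation}\label{Dini}
\int_0^\pi\left(\frac{1}{1+\om^+(\zeta e^{\mp i\theta})}+\frac{1}{1+\om^-(\zeta e^{\pm i\theta})}\right)\frac{d\theta}{\theta}<\infty .
\end{equation}
\end{theorem}

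Thus, when the indices are finite, $\ka_+$ counts the jumps of $\om$ from $+\infty$ to $-\infty$, in the sense of \eqref{Dini}, and $\ka_-$ counts the jumps from $-\infty$ to $+\infty$. A selfadjoint extension exists precisely when these jumps balance. Our second result extends the Rosenblum--Ismagilov theorem to all such extensions.

\begin{theorem}\label{T:main2}
Let $\om\in\cL$ be nonconstant with $n_+=n_-=n<\infty$, and set $\ka=\ka_+=\ka_-$. Let $L$ be any selfadjoint extension of $T_\om^*$. Then the absolutely continuous part of $L$ has multiplicity $\mu(t)-\ka$ for almost every $t\in\BR$. The singular part of $L$ is concentrated on the set $\{t\in\BR\mid \mu(t)-\ka<n\}$.
\end{theorem}

These theorems are proved in Sections \ref{S:index} and \ref{S:finite}, after preparations in Section \ref{S:Tom}. We do not obtain a metric formula for $d$; Example \ref{E:rigid} explains the obstacle. We also leave open whether $L$ in Theorem \ref{T:main2} can have singular continuous spectrum.

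Next we turn to Toeplitz matrices. The difficulty of the case where $\om\in L^2$ is not semibounded was noted in \cite{HW54,R60}, and such matrices were studied by Hartman \cite{H63}. Selfadjointness is known if $\om\in L^2$ is semibounded and, by a result of Peller, if $\om\in\mathrm{BMO}$; see \cite[Section 3]{GMO14}. Both cases are contained in the next theorem, proved in Section \ref{S:matrix}, which gives the optimal condition on the distribution of $\om$. Define
\[
J(\om)=\int_0^\infty\log\big(m\{\om>x\}\,m\{\om<-x\}\big)\,\frac{dx}{(1+x)^2}\in[-\infty,0].
\]

\begin{theorem}\label{T:main3}
Let $\om\in L^p$ be real, with $1<p<\infty$. If $J(\om)=-\infty$, then $T_\om$ is selfadjoint. If $J(\om)>-\infty$ and $\om(e^{i\theta})$ is nondecreasing on $0<\theta<2\pi$, then $T_\om^*$ has no selfadjoint extension. Consequently, all functions equimeasurable with $\om$ define selfadjoint operators if and only if $J(\om)=-\infty$.
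\end{theorem}

In particular, if $\om$ is nonconstant and $\exp|\om|\in L^1$, then $T_\om$ is selfadjoint, and hence absolutely continuous. Our last main result, proved in Section \ref{S:infinite}, shows that slightly larger symbols can behave in the opposite way.

\begin{theorem}\label{T:main4}
There is a nonconstant real function $\om$, with $\exp|\om|^\al\in L^1$ for all $0<\al<1$, such that $\ell^2$ has an orthonormal basis consisting of eigenvectors of the Toeplitz matrix $(\widehat{\om}(j-k))_{j,k\geq0}$ with real eigenvalues. Equivalently, $T_\om^*$ has a selfadjoint extension with pure point spectrum.
\end{theorem}

Sarason \cite{S08} proposed to define unbounded Toeplitz operators by their algebraic properties; see also \cite{R16}. In Section \ref{S:Sarason} we determine the selfadjoint operators in his class. They correspond bijectively to the symbols $\om\in\cL$ with $\ka_+=\ka_-=0$.

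\section{The operator $T_\om$ for $\om\in\cL$}\label{S:Tom}

In this section we collect the formulas on which the later sections rest. The resolvent formula and its analysis are due to Rosenblum \cite{R60,R65} for semibounded symbols and to Rovnyak \cite{R69} in general. The section is essentially a reformulation of their work, with proofs included because we need the details.

Throughout, $\om\in\cL$, $T=T_\om$, $A=T_\om^*$ and $\cN_\la=\kernel(T-\la)$. We write $\BC_\pm$ for the open upper and lower half-planes, $P[\,\cdot\,]$ for the Poisson integral, $\cP_n$ for the polynomials of degree at most $n$, and $\cK$ for the linear span of the kernels $k_w(z)=(1-\ov{w}z)^{-1}$, $w\in\BD$. Standard facts on Hardy spaces, such as $N^+\cap L^p=H^p$, can be found in \cite{Garnett}.

\begin{lemma}\label{L:basic}
The operator $T$ is the adjoint of the densely defined symmetric operator $f\mapsto\BP(\om f)$ with domain $\{f\in H^2\mid \om f\in L^2\}$. The shift $T_z$ maps $\Dom(T)$ and $\Dom(A)$ into themselves, boundedly in the graph norm, and $T_z^*TT_zf=Tf$ for $f\in\Dom(T)$. If $\om\in L^2$, then the polynomials form a core of $A$.
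\end{lemma}

\begin{proof}[\bf Proof]
Let $a$ be outer with $|a|=|\om+i|^{-1}$. The domain in question is $aH^2$, which is dense. A pair $(f,g)$ lies in the graph of the adjoint if and only if the $L^2$-function $a(\om\ov{f}-\ov{g})$ belongs to $zH^2$. This is the condition in \eqref{Tom}. If $\om\ov{f}-\ov{g}=zh$ with $h\in N^+$, then \eqref{Tom} gives $T(zf)=zg+\ov{h(0)}$. Boundedness follows from the closed graph theorem, and $\Dom(A)$ is invariant because its core $aH^2$ is. If $\om\in L^2$, then $1/a$ is an outer function in $H^2$, so the polynomials are dense in $aH^2$ for the norm $\|f/a\|$.
\end{proof}

On $\Dom(T)$ we use the Hermitian form
\[
[f,g]=\frac{1}{2i}\big(\inn{Tf}{g}-\inn{f}{Tg}\big),
\]
which vanishes if $f$ or $g$ is in $\Dom(A)$. For nonreal $\la$ define, with principal branches, the outer functions
\[
e_\la=\exp\big(-\tfrac12\cH\log(\om-\la)\big)\ands F_\la=e_\la/e_{\ov\la}=\exp\big(i\,\cH\arg(\om-\ov\la)\big).
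\]
Then $e_\la\ov{e_{\ov\la}}=\exp(-P[\log(\om-\la)])$ in $\BD$, and therefore
\begin{equation}\label{factor}
e_\la\,\ov{e_{\ov\la}}=(\om-\la)^{-1}\ands F_\la=(\om-\ov\la)|e_\la|^2\quad\mbox{on $\BT$.}
\end{equation}
The harmonic function $\im F_\la/\im\la$ is positive and has boundary values $|e_\la|^2$. Hence $e_\la\in H^2$, and there is a positive singular measure $\si_\la$ with
\begin{equation}\label{Herglotz}
\big(F_\la(z)-\ov{F_\la(w)}\big)k_w(z)=2i\im\la\int k_w\ov{k_z}\,\big(|e_\la|^2dm+d\si_\la\big)\quad(z,w\in\BD).
\end{equation}
Since $F_{\pm i}=\pm iG_\pm$, we have $\si_{\pm i}=\si_\pm$.

\begin{proposition}\label{P:D}
There are closed operators $D_\pm$ with $A\subset D_\pm\subset T$ and $D_+^*=D_-$ such that, for $\la\in\BC_\pm$, the operator $D_\pm-\la$ has a bounded inverse $R(\la)$ on $H^2$, given by
\begin{equation}\label{R}
R(\la)k_w=\ov{e_{\ov\la}(w)}\,e_\la k_w\quad(w\in\BD).
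\end{equation}
In particular, $e_\la\cK$ is a core of $D_\pm$. Moreover,
\begin{equation}\label{form}
[e_\la r,e_\la r]=-\im\la\int|r|^2\,d\si_\la\quad(r\in\cK).
\end{equation}
\end{proposition}

\begin{proof}[\bf Proof]
By \eqref{factor},
\[
(\om-\ov\la)\ov{e_\la k_w}-\frac{\ov{k_w}}{e_{\ov\la}(w)}=\left(\frac{1}{e_{\ov\la}}-\frac{1}{e_{\ov\la}(w)}\right)\frac{z}{z-w}\in zN^+ .
\]
So $T-\la$ maps the right hand side of \eqref{R} to $k_w$. It follows that
\[
2i[e_\la k_w,e_\la k_z]=2i\im\la\,\inn{e_\la k_w}{e_\la k_z}-\big(F_\la(z)-\ov{F_\la(w)}\big)k_w(z),
\]
and \eqref{Herglotz} yields \eqref{form}. Hence $|\im\inn{(T-\la)f}{f}|\geq|\im\la|\,\|f\|^2$ for $f\in e_\la\cK$. Thus \eqref{R} defines a bounded operator with $(T-\la)R(\la)=I$, and clearly $R(\la)^*=R(\ov\la)$.

Let $\xi$ be close to $\la$. By \eqref{factor},
\[
(\la-\xi)\,e_\xi\,\ov{e_{\ov\la}}=\ov{e_{\ov\la}/e_{\ov\xi}}-e_\xi/e_\la\quad\mbox{on $\BT$.}
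\]
Since $\log(\om-\la)-\log(\om-\xi)$ is uniformly small, each of $e_{\ov\la}/e_{\ov\xi}$ and $e_\xi/e_\la$ is the product of an $H^\infty$-function and an analytic function with uniformly small argument. So both are in $H^1$. Integrating against $k_w\ov{k_z}$ and multiplying by $e_\la(z)\ov{e_{\ov\xi}(w)}$, we get
\[
(\la-\xi)\inn{R(\xi)k_w}{R(\ov\la)k_z}=\inn{(R(\la)-R(\xi))k_w}{k_z}.
\]
This is the resolvent identity. Hence $\Ran(R(\la))$ is constant on each of $\BC_\pm$. Let $D_\pm$ be the restriction of $T$ to this range, which is dense because $R(\la)^*$ is injective. Then $D_+^*=D_-$, and taking adjoints in $D_\mp\subset T$ gives $A\subset D_\pm$.
\end{proof}

The use of Jensen's inequality in the next lemma follows \cite{SY20}.

\begin{lemma}\label{L:dom}
Let $\om$ be nonconstant and $w\in\BD$. Then $\sup_{\ep>0}|\inn{R(t+i\ep)k_w}{k_w}|$ is a locally integrable function of $t\in\BR$, and $\log|\om-t|\in L^1$ for almost every $t$.
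\end{lemma}

\begin{proof}[\bf Proof]
Let $\rho$ be the distribution of $\om$ under harmonic measure at $w$. The supremum equals $k_w(w)\exp(-\int\log|s-t|\,d\rho(s))$. Every real number lies in a bounded open interval $I$ with $c=\rho(I)<1$. On compact subsets of $I$, Jensen's inequality bounds the supremum by a constant multiple of $1+\int_I|s-t|^{-c}d\rho(s)$, which is integrable in $t$. Both claims follow.
\end{proof}

For real $t$ put $F_t=\exp(i\pi\cH 1_{\{\om<t\}})$, and define the positive measure $\nu_t$ by $\im F_t=P[\nu_t]$.

\begin{lemma}\label{L:arcs}
The support of $\nu_t$ has $\mu(t)$ points.
\end{lemma}

\begin{proof}[\bf Proof]
Clearly $\nu_t=0$ if and only if $\mu(t)=0$. If $\{\om<t\}$ consists of $k$ arcs $(\al_j,\beta_j)$ with disjoint closures, then $F_t$ is real on $\BT$ and is a multiple of $\prod_j(z-\beta_j)/(z-\al_j)$, so $\nu_t$ consists of $k$ atoms. Conversely, if $\nu_t$ consists of $k$ atoms, then $F_t(e^{i\theta})$ increases from $-\infty$ to $+\infty$ between consecutive atoms. Hence $\{F_t<0\}$ consists of $k$ arcs, and this set is $\{\om<t\}$ up to a null set.
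\end{proof}

\begin{proposition}[Rovnyak]\label{P:Rov}
Let $\om$ be nonconstant. Let $\widehat{L}$ be a selfadjoint operator on a Hilbert space containing $H^2$ as a generating subspace, and assume that $(\widehat{L}-\la)^{-1}$ compresses to $R(\la)$ for $\la\in\BC_+$. Then $\widehat{L}$ is absolutely continuous with multiplicity $\mu(t)$ for almost every $t$.
\end{proposition}

\begin{proof}[\bf Proof]
Absolute continuity follows from Stone's formula and Lemma \ref{L:dom}. For almost every $t$ the functions $e_{t\pm i\ep}$ converge in $\BD$, as $\ep\downarrow0$, to zero-free functions $e_{t\pm}$ with $e_{t+}/e_{t-}=F_t$. By \eqref{R}, the spectral measure of the pair $k_w,k_z$ has density
\[
\frac{1}{2\pi i}\,e_{t-}(z)\ov{e_{t-}(w)}\big(F_t(z)-\ov{F_t(w)}\big)k_w(z)=\frac1\pi\, e_{t-}(z)\ov{e_{t-}(w)}\int k_w\ov{k_z}\,d\nu_t .
\]
The multiplicity at $t$ is the rank of this kernel, with $z,w$ in a countable dense subset of $\BD$. That rank is the number of points in the support of $\nu_t$.
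\end{proof}

\section{Deficiency indices and selfadjoint extensions}\label{S:index}

In this section we prove Theorem \ref{T:main1}. We begin with two lemmas. Set $\cD=\Dom(D_+)\cap\Dom(D_-)$.

\begin{lemma}\label{L:rank}
For $\la\in\BC_\pm$, the number of points in the support of $\si_\la$, the rank of the form $[\,\cdot\,,\cdot\,]$ on $\Dom(D_\pm)$, and the dimension of $\Dom(D_\pm)/\cD$ are all equal to $\ka_\pm$.
\end{lemma}

\begin{proof}[\bf Proof]
Since $D_\pm^*=D_\mp\subset T$, the null space of the form on $\Dom(D_\pm)$ is $\cD$. So the last two numbers agree. The form is continuous in the graph norm, and hence its rank can be computed on the core $e_\la\cK$. By \eqref{form} it is the dimension of the image of $\cK$ in $L^2(\si_\la)$, which is the first number. Taking $\la=\pm i$ identifies the common value as $\ka_\pm$.
\end{proof}

The second lemma is a version of the Aronszajn--Donoghue criterion for point masses \cite{AD57}. Put $\phi=\arg(\om+i)$ and $\phi_0=\pi 1_{\{\im\zeta>0\}}$, so that
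\begin{equation}\label{F0}
F_i(z)=i\,\frac{1+z}{1-z}\,\exp\big(i\,\cH(\phi-\phi_0)(z)\big).
\end{equation}

\begin{lemma}\label{L:atom}
We have
\[
\si_+(\{1\})=\exp\left(-\frac{1}{2\pi}\int_{-\pi}^{\pi}\big|(\phi-\phi_0)(e^{i\theta})\cot(\theta/2)\big|\,d\theta\right).
\]
\end{lemma}

\begin{proof}[\bf Proof]
The left hand side is the limit of $\frac{1-r}{1+r}|F_i(r)|$ as $r\uparrow1$. By \eqref{F0}, the logarithm of this expression is
\[
\frac{1}{2\pi}\int_{-\pi}^\pi(\phi-\phi_0)(e^{i\theta})\,\frac{2r\sin\theta}{|e^{i\theta}-r|^2}\,d\theta .
\]
Here $(\phi-\phi_0)\sin\theta\leq0$ and $r/|e^{i\theta}-r|^2$ increases with $r$. Now apply monotone convergence.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:main1}]
Let $d=\dim(\cD/\Dom(A))$. The operator $D_\pm\mp i$ is a bijection from $\Dom(D_\pm)$ onto $H^2$. It maps $\Dom(A)$ onto $\Ran(A\mp i)=\cN_{\mp i}^\perp$. Therefore, by Lemma \ref{L:rank},
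\[
n_\mp=\dim\big(\Dom(D_\pm)/\Dom(A)\big)=d+\ka_\pm .
\]
A selfadjoint extension exists if and only if $n_+=n_-$, which gives the second claim. Since $\phi$ is comparable to $(1+\om^+)^{-1}$ and $\pi-\phi$ to $(1+\om^-)^{-1}$, criterion \eqref{Dini} for $\si_+$ follows from Lemma \ref{L:atom} by a rotation. Replacing $\om$ by $-\om$ interchanges $\si_+$ and $\si_-$.
\end{proof}

\begin{example}\label{E:rigid}
Let $g\in H^2$ be any outer function, let $F=i\,\cH|g|^2$, and define $\om\in\cL$ by $\om+i=F/|g|^2$. Since $F$ is outer, $f\in\cN_i$ if and only if $\ov{f}g/\ov{g}\in zH^2$. So $\cN_i$ is the kernel of the bounded Toeplitz operator with symbol $\ov{g}/g$. This kernel is trivial exactly when $g^2/\|g\|^2$ is an exposed point of the unit ball of $H^1$; see \cite[Chapter X]{S94}. A general formula for $d$ would therefore include a description of these exposed points.
\end{example}

\section{The spectrum of the extensions: Finite deficiency indices}\label{S:finite}

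In this section we prove Theorem \ref{T:main2}, and $\om$, $n$, $\ka$ and $L$ are as in that theorem. The first auxiliary lemma reflects the familiar structure of finite dimensional Toeplitz kernels; cf.\ \cite{H86}.

\begin{lemma}\label{L:kernel}
Let $n\geq1$ and $\la\in\BC_+$. Then $\cN_\la=(e_\la/p_\la)\cP_{n-1}$, where $p_\la$ is a monic polynomial of degree $n$ with all its roots on $\BT$.
\end{lemma}

\begin{proof}[\bf Proof]
The space $M=\{f\in H^2\mid(\om-\ov\la)\ov{f}\in N^+\}$ consists of the $f\in\Dom(T)$ for which $(T-\la)f$ is constant. So $M=\cN_\la+\BC e_\la$ has dimension $n+1$, and it contains a function $z^nf_0$ with $0\neq f_0\in H^2$. Then $(\om-\ov\la)\ov{f_0}\in z^nN^+$. Counting dimensions, we find $M=f_0\cP_n$ and $\cN_\la=f_0\cP_{n-1}$. In particular $e_\la=pf_0$, where $p\in\cP_n$ has no roots in $\BD$. By \eqref{factor},
\[
(z^n\ov{p})^{-1}=e_{\ov\la}\,(\om-\ov\la)\,\ov{z^nf_0}\in N^+,
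\]
so the polynomial that equals $z^n\ov{p}$ on $\BT$ has no roots in $\BD$ either. Hence $p$ has degree $n$ and all its roots are on $\BT$.
\end{proof}

\begin{lemma}\label{L:compare}
Let $w\in\BD$, and let $t\in\BR$ satisfy $m\{\om=t\}=0$ and $\mu(t)\geq n+\ka$. Then there is a constant $C$ such that for all $\la\in\BC_+$ near $t$,
\[
|\inn{(L-\la)^{-1}k_w}{k_w}|\leq C\,|\inn{R(\la)k_w}{k_w}|.
\]
\end{lemma}

\begin{proof}[\bf Proof]
The vector $f=(L-\la)^{-1}k_w$ differs from $R(\la)k_w$ by an element of $\cN_\la$. So we may assume $n\geq1$, and then
\[
f=\ov{e_{\ov\la}(w)}\,e_\la\,(k_w+r_\la/p_\la)\quad\mbox{with $r_\la\in\cP_{n-1}$.}
\]
As $|p_\la(w)|\geq(1-|w|)^n$, it suffices to show that $\|r_\la\|$ stays bounded when $\la\to t$. Selfadjointness of $L$ gives $\im\la\,\|f\|^2=\im f(w)$. After division by $|e_{\ov\la}(w)|^2$ this reads
\[
\int|k_w+r_\la/p_\la|^2\im F_\la\,dm=\im\big(F_\la(w)\,(k_w+r_\la/p_\la)(w)\big).
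\]
Now $F_\la(w)$ is bounded in $\la$, and $|p_\la|\leq2^n$ on $\BT$. Therefore
\begin{equation}\label{quadratic}
\int|p_\la k_w+r_\la|^2\im F_\la\,dm\leq C(1+\|r_\la\|).
\end{equation}
Suppose that $\la_j\to t$ and $\|r_{\la_j}\|\to\infty$. By Lemma \ref{L:rank}, the support of $\si_{\la_j}$ is the zero set of a monic polynomial $s_j$ of degree $\ka$. Along a subsequence, $r_{\la_j}/\|r_{\la_j}\|\to r\neq0$ and $s_j\to s\neq0$. The measure
\[
\rho_j=(\im F_{\la_j})\,m+(\im\la_j)\,\si_{\la_j}
\]
has Poisson integral $\im F_{\la_j}$ and mass at most $|F_{\la_j}(0)|=1$. Dividing \eqref{quadratic} by $\|r_{\la_j}\|^2$ shows that $\int|r|^2\im F_{\la_j}\,dm\to0$, and hence $\int|rs_j|^2d\rho_j\to0$. Since $m\{\om=t\}=0$, we have $F_{\la_j}\to F_t$ in $\BD$, so $\rho_j\to\nu_t$ in the weak-star topology. Thus $\int|rs|^2d\nu_t=0$. By Lemma \ref{L:arcs}, $\mu(t)\leq\deg(rs)\leq n-1+\ka$, a contradiction.
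\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:main2}]
We first treat the singular part. By Lemmas \ref{L:dom} and \ref{L:compare} and Stone's formula, the spectral measure of each $k_w$ is absolutely continuous near every $t$ with $\mu(t)\geq n+\ka$ and $m\{\om=t\}=0$. There are only countably many $t$ with $m\{\om=t\}>0$, and none of them is an eigenvalue of $T$. Indeed, for $f\in\cN_t$ the function $(\om-t)\ov{f}\in N^+$ then vanishes on a set of positive measure, hence identically, and $f=0$ because $\om$ is nonconstant. Since $\cK$ is dense, the claim on the singular part follows.

For the absolutely continuous part, consider $V=I+2iR(i)$. For $f\in\Dom(D_+)$ and $u=(D_+-i)f$ we have $\|u\|^2-\|Vu\|^2=-4[f,f]$. By \eqref{form} and Lemma \ref{L:rank}, $V$ is a contraction and $I-V^*V$ has rank $\ka$. The same argument for $V^*=I-2iR(-i)$ shows that $I-VV^*$ has rank $\ka$.

Let $U$ be the minimal unitary dilation of $V$. As $1$ is not an eigenvalue of $V$, it is not an eigenvalue of $U$; see \cite[Section II.6]{SNF}. So $U=I+2i(\widehat{L}-i)^{-1}$ with $\widehat{L}$ selfadjoint. The powers of $(\widehat{L}-i)^{-1}$ compress to those of $R(i)$. Comparing Taylor series at $i$, we see that $(\widehat{L}-\la)^{-1}$ compresses to $R(\la)$ on $\BC_+$. Hence Proposition \ref{P:Rov} applies to $\widehat{L}$.

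The matrix form of $U$, see \cite[Section I.5]{SNF}, shows that $U$ differs by an operator of finite rank from $V\oplus W$, where $W$ is the bilateral shift of multiplicity $\ka$. Furthermore, $V$ agrees with the unitary operator $U_L=I+2i(L-i)^{-1}$ on $\Ran(A-i)$, which has codimension $n$. So $U-(U_L\oplus W)$ has finite rank. By the Birman--Kre\u{\i}n theorem \cite{BK62}, unitary operators with a trace class difference have unitarily equivalent absolutely continuous parts. Thus the absolutely continuous multiplicity of $L$, increased by $\ka$, equals $\mu(t)$ almost everywhere.
\end{proof}

\begin{example}
Let $\om$ be rational and real on $\BT$, with at least one pole, and with all poles on $\BT$. The indices are finite by \cite{GtHJR3}. By \eqref{Dini}, $\ka_+$ and $\ka_-$ count the poles of odd order at which $\om$ jumps downward and upward, respectively. So the root counting criterion of \cite{GtHJR3} amounts to the statement that $\om:\BT\to\BR\cup\{\infty\}$ has topological degree zero. In that case $2\mu(t)=2\ka+\#\{\zeta\in\BT\mid\om(\zeta)=t\}$ for all but finitely many $t$. Hence the absolutely continuous multiplicity of every selfadjoint extension is half the number of solutions of $\om(\zeta)=t$ on $\BT$.
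\end{example}

\section{Selfadjointness of Toeplitz matrices}\label{S:matrix}

The proof of Theorem \ref{T:main3} is based on the following lemma. It is a quantitative relative of the theorem of Neuwirth and Newman \cite{NN67} that an $H^{1/2}$-function with nonnegative boundary values is constant.

\begin{lemma}\label{L:tail}
Let $\om\in L^1$ be real and $f\in\cN_{\pm i}$. Set $g=2|f|(1+\om^-)^{1/2}$. Then
\[
\liminf_{y\to\infty}\ y\int(g-y)^+\,dm\geq\tfrac12\|f\|^2 .
\]
\end{lemma}

\begin{proof}[\bf Proof]
With the principal branch of the square root, define
\[
V(w)=\max\big\{-\im\sqrt{1+w},\ 2|\im\sqrt{w}|-1\big\}.
\]
The second entry is continuous and subharmonic on $\BC$. The first is harmonic off $(-\infty,-1]$, and near this half-line it is smaller than the second. So $V$ is continuous and subharmonic on $\BC$, with $V(0)=0$ and $|V(w)|\leq C(1+|w|^{1/2})$. For $|w|<1/16$ the first entry is the larger one, and on $\BC_+$ it is negative. Hence
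\begin{equation}\label{Vbound}
V(w)\leq\big(2|\im\sqrt{w}|-1\big)^+-1_{\{|w|<1/16\}}\im\sqrt{1+w}\quad(w\in\BC_+).
\end{equation}

Let $0\neq f\in\cN_i$. Then $\Phi=(\om+i)|f|^2$ is the product of $f$ and $(\om+i)\ov{f}\in zN^+$. Since $|\Phi|^{1/2}\in L^1$ by the Cauchy--Schwarz inequality, $\Phi\in H^{1/2}$ and $\Phi(0)=0$. The radial maximal function of $\Phi$ is in $L^{1/2}$, so subharmonicity and dominated convergence give $\int V(\Phi/y^2)\,dm\geq0$ for $y>0$. On $\BT$,
\[
4|\im\sqrt{\Phi}|^2=2(|\Phi|-\re\Phi)=2|f|^2\big(\sqrt{1+\om^2}-\om\big)\leq g^2 .
\]
Together with \eqref{Vbound} this yields
\[
y\int(g-y)^+\,dm\geq\int_{\{|\Phi|<y^2/16\}}y^2\im\sqrt{1+\Phi/y^2}\,dm .
\]
The last integrand is nonnegative and tends to $\frac12\im\Phi=\frac12|f|^2$, so Fatou's lemma gives the claim. For $f\in\cN_{-i}$ use $\Phi=(\om-i)|f|^2$ and the function $V(\ov{w})$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:main3}]
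Let $\om_*^\pm$ be the decreasing rearrangement of $\om^\pm$ on $(0,1)$, so that for $x\geq0$ we have $\om_*^\pm(s)\leq x$ if and only if $m\{\pm\om>x\}\leq s$. By Fubini's theorem,
\begin{equation}\label{Fubini}
-\int_0^\infty\log m\{\pm\om>x\}\,\frac{dx}{(1+x)^2}=\int_0^1\frac{ds}{s(1+\om^\pm_*(s))}.
\end{equation}

First assume $J(\om)=-\infty$. Replacing $\om$ by $-\om$ if necessary, we may assume that \eqref{Fubini} diverges for the lower sign. Let $1/p+1/p'=1$ and put $b(y)=\om_*^-(y^{-4p'})$ for $y>1$. Then
\begin{equation}\label{bdiv}
m\{\om^->b(y)\}\leq y^{-4p'}\ands\int_{y_0}^\infty\frac{dy}{y(1+b(y))}=\infty\quad(y_0>1).
\end{equation}
Suppose $0\neq f\in\cN_{\pm i}$, and let $g$ be as in Lemma \ref{L:tail}. By H\"older's inequality,
\[
y\int_{\{\om^->b(y)\}}g\,dm\leq2y\,\|f\|\,\big(\|1+\om^-\|_p\,y^{-4}\big)^{1/2}\to0 .
\]
So Lemma \ref{L:tail} provides a $y_0$ such that for $y\geq y_0$,
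\[
\frac{\|f\|^2}{4y(1+b(y))}\leq\int_{\{\om^-\leq b(y)\}}\frac{(g-y)^+}{1+b(y)}\,dm\leq\int\frac{(g-y)^+}{1+\om^-}\,dm .
\]
The integral of the right hand side over $0<y<\infty$ is $\frac12\int g^2(1+\om^-)^{-1}dm=2\|f\|^2$. This contradicts \eqref{bdiv}. Hence $n_+=n_-=0$, and $T$ is selfadjoint.

Next assume that $J(\om)>-\infty$ and that $\om(e^{i\theta})$ is nondecreasing on $(0,2\pi)$. Then $\om^\pm(e^{\mp i\theta})=\om_*^\pm(\theta/2\pi)$ almost everywhere, and both integrals \eqref{Fubini} converge. By Theorem \ref{T:main1}, the point $1$ is an atom of $\si_+$, so $n_-\geq1$. It remains to show that $n_+=0$.

We claim that $1/e_i\in H^2$. By \eqref{factor},
\[
|e_i|^{-2}=|\om+i|^2|e_{-i}|^2=|\om+i|/|F_i| .
\]
The middle expression is integrable away from $1$, where $\om$ is bounded. As $\om$ is unbounded in both directions, $\phi-\phi_0$ tends to $0$ at $1$. By \eqref{F0} and Zygmund's theorem on the exponential integrability of conjugate functions, $|F_i|^{-p'}$ is integrable on some arc around $1$. So the last expression is integrable on that arc, which proves the claim. Now let $f\in\cN_i$. Then $f/e_i\in H^1$, while $\ov{f/e_i}=e_{-i}(\om+i)\ov{f}\in zN^+$. Thus $f/e_i\in H^1\cap\ov{zH^1}=\{0\}$.

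The final statement follows because $J(\om)$ depends only on the distribution of $\om$.
\end{proof}

\section{The spectrum of the extensions: Infinite deficiency indices}\label{S:infinite}

In this section we prove Theorem \ref{T:main4}. A real number $t$ is called \emph{regular} for a closed symmetric operator $A$ if $A-t$ is bounded below. The regular points form an open set, and if it is nonempty then $A$ has a selfadjoint extension. With infinite deficiency indices, the spectrum of an extension can be prescribed inside a single gap \cite{B04}. We need to control the whole real line, and do so with the following lemma. Its second step is modelled on the proof of the Weyl--von Neumann theorem \cite[Theorem X.2.1]{K95}.

\begin{lemma}\label{L:abstract}
Let $A$ be a closed, densely defined symmetric operator on a separable Hilbert space $\cX$, and put $\cN_t=\kernel(A^*-t)$. Assume that
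\begin{itemize}
\item[(1)] all but countably many real numbers are regular for $A$;
\item[(2)] for all regular $t$ and $s$, the spaces $\cN_t$ and $\cN_s$ are not orthogonal.
\end{itemize}
Then $\cX\oplus\cX\oplus\cdots$ has an orthonormal basis, each member of which has finitely many nonzero components, all lying in one space $\cN_t$ with $t\in\BR$.
\end{lemma}

\begin{proof}[\bf Proof]
Call vectors of the kind just described eigenvectors. Let $\cF$ be a finite orthonormal set of eigenvectors, let $u\perp\cF$ have finitely many nonzero components, and let $\ep>0$. We show that $\cF$ can be enlarged to a finite orthonormal set of eigenvectors whose span is within $\ep$ of $u$. The lemma then follows by induction along a dense sequence of vectors.

{\it Step 1.} Choose $n$ such that $\cF$ and $u$ lie in $\cX^n$, and let $A_n$ be the direct sum of $n$ copies of $A$. The restriction $A_\cF$ of $A_n^*$ to $\Dom(A_n)+\mathrm{span}\,\cF$ is closed and symmetric. If $t$ is regular for $A$, then $A_\cF-t$ has closed range, so $t$ is regular for $A_\cF$ unless it is one of the countably many eigenvalues. Thus $A_\cF$ satisfies (1), and it has a selfadjoint extension $L$ on $\cX^n$, with spectral measure $E$.

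Write $u=u_p+u_c$ with $u_p=\sum_tE(\{t\})u$. The vectors $E(\{t\})u$ are mutually orthogonal eigenvectors, and they are orthogonal to $\cF$. Adding finitely many of them, normalized, to $\cF$, we obtain a set $\cF'$ whose span is within $\ep/2$ of $u_p$. It remains to approximate $u_c$. The operator $B=A_{\cF'}$ satisfies (1), and $A_n\subset B\subset L$. As the spectral measure of $u_c$ has no atoms, there is a compact set $K$ of regular points of $B$ with $\|u_c-E(K)u_c\|<\ep/2$.

By compactness, the operators $B-t$, $t\in K$, have a common lower bound $\ga>0$. The points of $K$ are regular for $A$, and the orthogonal projection onto $\cN_t$ is norm continuous at such points. So by (2) there is a $\de>0$ such that for all $t,s\in K$ there are unit vectors $a\in\cN_t$ and $b\in\cN_s$ with $|\inn{a}{b}|\geq\de$.

{\it Step 2.} Let $\eta>0$ be small; the implied constants below do not depend on $\eta$. Split $K$ into $O(1/\eta)$ Borel sets $K_j$ of diameter at most $\eta$, discard those with $E(K_j)u_c=0$, and pick $t_j\in K_j$. The vectors $u_j=E(K_j)u_c/\|E(K_j)u_c\|$ are orthonormal, and $\|(L-t_j)u_j\|\leq\eta$. Decompose
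\[
u_j=g_j+c_j,\quad g_j\in\kernel(B^*-t_j),\quad c_j=(B-t_j)x_j\in\Ran(B-t_j).
\]
Then $\|c_j\|^2=\inn{(L-t_j)u_j}{x_j}\leq\eta\|c_j\|/\ga$, so $\|c_j\|\leq\eta/\ga$ and $\sum_j\|c_j\|^2=O(\eta)$. Each $g_j$ is an eigenvector, and it is orthogonal to $\cF'\subset\Ran(B-t_j)$. For $j\neq l$,
\[
\inn{g_j}{g_l}=X_{jl}+\ov{X_{lj}},\quad\mbox{where}\quad X_{jl}=\tfrac12\inn{c_j}{c_l}-\inn{c_j}{u_l}.
\]
By Bessel's inequality, $\sum_l|X_{jl}|^2=O(\eta^2)$ uniformly in $j$.

{\it Step 3.} We restore orthogonality by means of the unused summands. To each ordered pair $(j,l)$ with $j\neq l$ assign its own copy of $\cX$, beyond the first $n$, and unit vectors $a\in\cN_{t_j}$ and $b\in\cN_{t_l}$ with $|\inn{a}{b}|\geq\de$. Define vectors $h_j$ by requiring that in the copy assigned to $(j,l)$,
\[
h_j\mbox{ has component }-\eta^{-3/4}\frac{X_{jl}}{\inn{a}{b}}\,a\ands h_l\mbox{ has component }\eta^{3/4}b,
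\]
and that all remaining components vanish. Then $\inn{h_j}{h_l}=-X_{jl}-\ov{X_{lj}}$ for $j\neq l$, and
\[
\|h_j\|^2\leq\eta^{-3/2}\de^{-2}O(\eta^2)+\eta^{3/2}O(1/\eta)=O(\eta^{1/2}).
\]
So the vectors $v_j=g_j+h_j$ are mutually orthogonal eigenvectors, orthogonal to $\cF'$, with $\|v_j\|^2=1+O(\eta^{1/2})$. Finally, $\inn{u_c}{v_j}=\|E(K_j)u_c\|-\inn{u_c}{c_j}$, whence
\[
\sum_j\frac{|\inn{u_c}{v_j}|^2}{\|v_j\|^2}\to\|E(K)u_c\|^2\quad(\eta\to0).
\]
For small $\eta$ the span of the $v_j$ is therefore within $\ep/2$ of $u_c$.
\end{proof}

We now construct a symbol to which Lemma \ref{L:abstract} applies. For $x\in\BR$ and $k\in\BZ$ put
\[
\ell(x)=\log(e^e+x^2)\,\big(\log\log(e^e+x^2)\big)^2,\quad \ga_k=2^{-|k|-3},\quad \Gamma=\bigcup_{k\in\BZ}(k-\ga_k,k+\ga_k).
\]

\begin{lemma}\label{L:psi}
There is an analytic function $\psi$ on $\BC_+\cup\Gamma\cup\BC_-$ such that $|\psi(w)|$ is comparable to $(1+|w|)^{-1}$, the function $\re\psi$ is positive and extends continuously to $\BC$, and for some $c>0$,
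\[
\re\psi(x)\geq\frac{c}{(1+|x|)\,\ell(x)}\quad(x\in\BR).
\]
\end{lemma}

\begin{proof}[\bf Proof]
Let $0\leq\tau\leq1$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Define
\[
\chi(x)=\frac{1}{\ell(x)}+\Big(1-\frac{1}{\ell(x)}\Big)\sum_{k\in\BZ}\tau\Big(\frac{x-k}{\ga_k}\Big),\qquad
\Lambda(w)=\frac1\pi\int_\BR\frac{\chi(x)\arctan x}{x-w}\,dx .
\]
Then $1/\ell\leq\chi\leq1$, and $\chi=1$ on $\Gamma$. We claim that $\Lambda$ is bounded on $\BC_+$. The function $\beta=(\arctan)/\ell$ is bounded, with $|\beta'(x)|\leq C(1+|x|)^{-1}$ and $\int|\beta(x)|(1+|x|)^{-1}dx<\infty$, so its Cauchy integral is bounded. The $k$-th remaining term of the density is supported in an interval of length $4\ga_k$ and has Lipschitz constant at most $C/\ga_k$. Its contribution is therefore at most $C\min\{1,\ga_k/|w-k|\}$. Since $\sum\ga_k<\infty$, the claim follows.

As the density is smooth, $\Lambda$ is continuous up to $\BR$, where $\im\Lambda=\chi\arctan$. Let $\psi(w)=e^{-\Lambda(w)}/(1-iw)$ on $\BC_+$. Its argument is a bounded harmonic function with boundary values $(1-\chi)\arctan$. Hence $\re\psi>0$, and on $\BR$ we have
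\[
\re\psi\geq|\psi|\sin(\pi\chi/2)\geq|\psi|/\ell .
\]
Moreover, $\psi$ is real on $\Gamma$, so it extends by reflection.
\end{proof}

In each interval $(k,k+\ga_k)$ choose an infinite sequence of disjoint nondegenerate closed intervals converging to $k+\ga_k$; we call these the small intervals. Let $\Sigma$ be the union of $\BR\setminus\Gamma$ and all small intervals. It is a closed set that contains no integer. Let $\Pi:\BD\to\BC\setminus\Sigma$ be a universal covering map. The function $1/(\psi\circ\Pi)$ has positive real part, and $|\Pi|\leq C/|\psi\circ\Pi|$, so $\Pi\in H^{1/2}$. Recall that the boundary values of $\Pi$ lie in $\Sigma$ almost everywhere, and that $\Pi$ carries harmonic measure to harmonic measure \cite[Chapter 2]{F83}.

Set $y_k=\mathrm{sign}(k+\frac12)\,\ell(k+\frac12)$, a strictly increasing sequence with $y_k\to\pm\infty$ as $k\to\pm\infty$. Define $\om_0$ on $\BT$ by
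\[
\om_0(\zeta)=y_k\quad\mbox{if}\quad k<\Pi(\zeta)<k+1 .
\]
Every value $y_k$ is taken on a set of positive measure. Since $|\om_0|\leq C\ell(\Pi)$, we have
\begin{equation}\label{expint}
\exp|\om_0|^\al\leq C_\al(1+|\Pi|)^{1/2}\in L^1\quad(0<\al<1).
\end{equation}

\begin{lemma}\label{L:example}
The operator $A=T_{\om_0}^*$ satisfies conditions \textup{(1)} and \textup{(2)} of Lemma \ref{L:abstract}.
\end{lemma}

\begin{proof}[\bf Proof]
Let $y_{j-1}<t<y_j$. As $j\notin\Sigma$, there is a $c_t>0$ such that
\[
(\om_0-t)(\Pi-j)\geq c_t(1+|\Pi|)\,\ell(\Pi)\quad\mbox{on $\BT$.}
\]
By Lemma \ref{L:psi}, the function $\vph=(\Pi-j)\,(\psi\circ\Pi)$ is in $H^\infty$, and $(\om_0-t)\re\vph\geq cc_t$ on $\BT$. Thus for polynomials $f$,
\[
\re\inn{(A-t)f}{\vph f}=\int(\om_0-t)\,|f|^2\re\vph\,dm\geq cc_t\|f\|^2 .
\]
So $t$ is regular, which proves (1).

As in the proof of Theorem \ref{T:main2}, no $y_k$ is an eigenvalue of $T$. Hence $A$ is not selfadjoint, since its spectrum would then be contained in $\{y_k\mid k\in\BZ\}$. Consequently $\cN_t\neq\{0\}$ for all regular $t$, and the $y_k$ are not regular.

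To prove (2), suppose that $t<s$ are regular and $\cN_t\perp\cN_s$. Each $f\in\cN_t$ then lies in $\Ran(A-s)$, say $(t-s)f=(A-s)x$, and $f-x\in\cN_s$. So there is a $Qf\in\cN_s$ with $f-Qf\in\Dom(A)$, and it is unique because $s$ is regular. By symmetry, $Q:\cN_t\to\cN_s$ is a linear bijection.

We first show that $Q$ is a multiplication operator. Let $f,g\in\cN_t$ and $h=(\om_0-t)\ov{g}\in zN^+$. By \eqref{Tom}, $(T-t)z^ng=z^n\ov{h_n}$, where $h_n$ is the $n$-th Taylor polynomial of $h$. Hence $-2i[f,z^ng]$ is the $n$-th Taylor coefficient of $fh=(\om_0-t)f\ov{g}$. The same holds with $s$ in place of $t$. By Lemma \ref{L:basic}, the numbers $[f,z^ng]$ depend only on $f$ and $g$ modulo $\Dom(A)$. Therefore
\[
(\om_0-t)\,f\,\ov{g}=(\om_0-s)\,Qf\,\ov{Qg}\quad(f,g\in\cN_t).
\]
It follows that $Qf=uf$ for a function $u$ independent of $f$, and that
\[
|u|^2=\frac{\om_0-t}{\om_0-s}.
\]
In particular, $y_{j-1}<t<s<y_j$ for some $j$, and $|u|$ is bounded above and away from zero. The spaces $\cN_t$ and $\cN_s$ contain the outer factors of their elements. So $u$ and $1/u$ are in $N^+$, and hence in $H^\infty$.

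Let $\ga$ be a covering transformation of $\Pi$. The unitary operator $f\mapsto(\ga')^{1/2}(f\circ\ga)$ on $L^2$ maps $H^2$ onto itself and commutes with multiplication by $\om_0$. Hence it commutes with $A$, $T$ and $Q$, which gives $u\circ\ga=u$. Thus $u=U\circ\Pi$, with $U$ analytic and zero-free on $\BC\setminus\Sigma$. The function $\log|U|$ is the bounded solution of the Dirichlet problem with boundary value
\[
b_k=\tfrac12\log\frac{y_k-t}{y_k-s}\quad\mbox{on}\quad\Sigma_k=\Sigma\cap(k,k+1).
\]
These values are attained continuously, because $\Sigma$ is a union of nondegenerate intervals. Since $b_k<b_j$ for $k\neq j$, the function $b_j-\log|U|$ is positive on $\BC\setminus\Sigma$. Extended by zero to $\Sigma_j$, it is subharmonic in the strip $j<\re w<j+1$, so its Riesz measure gives finite mass to the compact set $\Sigma_j$. Each small interval in $\Sigma_j$ has positive mass, by the minimum principle. That mass is an integer, since it equals minus the winding number of $U$ along a curve around the interval. As $\Sigma_j$ contains infinitely many small intervals, we have a contradiction.
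\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:main4}]
We realize the infinite direct sum by composition with an inner function, as in \cite{C82}. Let $\vartheta$ be an infinite Blaschke product with $\vartheta(0)=0$, and put $\om=\om_0\circ\vartheta$. Then $\om$ has the same distribution as $\om_0$, so it is nonconstant and has the required integrability, by \eqref{expint}.

Let $(a_n)$ be an orthonormal basis of $H^2\ominus\vartheta H^2$. The map $(f_n)\mapsto\sum_na_n\,(f_n\circ\vartheta)$ is unitary from $H^2\oplus H^2\oplus\cdots$ onto $H^2$. If $t$ is real and $(\om_0-t)\ov{f}\in zN^+$, then
\[
(\om-t)\,\ov{a_n\,(f\circ\vartheta)}\in\ov{a_n}\,\vartheta N^+\subset zN^+ .
\]
Hence the basis provided by Lemmas \ref{L:abstract} and \ref{L:example} is mapped to an orthonormal basis of $H^2$ consisting of eigenvectors of $T_\om$ with real eigenvalues. Since $\om\in L^2$, the equation $T_\om f=tf$ means that $\sum_{k\geq0}\widehat{\om}(j-k)\widehat{f}(k)=t\widehat{f}(j)$ for all $j\geq0$. The selfadjoint operator that is diagonal in this basis, with these eigenvalues, is contained in $T_\om$, and therefore extends $T_\om^*$.
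\end{proof}

\section{Comparison with the operators of Sarason and Rovnyak}\label{S:Sarason}

The class introduced in \cite[Section 8]{S08} consists of the closed, densely defined operators $L$ on $H^2$ with
\begin{equation}\label{BH}
T_z\Dom(L)\subset\Dom(L)\ands T_z^*LT_zf=Lf\quad(f\in\Dom(L)),
\end{equation}
and such that $T_z^*f\in\Dom(L)$ whenever $f\in\Dom(L)$ and $f(0)=0$. For selfadjoint $L$ the last condition follows from \eqref{BH}, because for such $f$ we have $\inn{Lg}{T_z^*f}=\inn{LT_zg}{f}=\inn{g}{T_z^*Lf}$ for all $g\in\Dom(L)$.

Rovnyak \cite{R69} already found that in certain cases $R(\la)$ is the resolvent of a selfadjoint operator. The main point of the next theorem is that Sarason's class contains no other selfadjoint operators. Let $\wtil{v}$ denote the conjugate function of $v=\arctan\om$.

\begin{theorem}\label{T:Sarason}
For $\om\in\cL$ the following are equivalent.
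\begin{itemize}
\item[(1)] $T_\om^*$ has a selfadjoint extension that satisfies \eqref{BH};
\item[(2)] $\ka_+=\ka_-=0$;
\item[(3)] $m\{|\wtil{v}|>y\}=o(e^{-y})$ as $y\to\infty$.
\end{itemize}
The extension in \textup{(1)} is unique and equals $D_+=D_-$. Every selfadjoint operator on $H^2$ that satisfies \eqref{BH} arises in this way from exactly one $\om\in\cL$. In particular, it is either a multiple of the identity or absolutely continuous with multiplicity $\mu(t)$.
\end{theorem}

\begin{proof}[\bf Proof]
Let $L$ be selfadjoint and satisfy \eqref{BH}. Put $R=(L-i)^{-1}$ and $x=R1$. For $u\in H^2$, the function $(L-i)T_zRu-T_zu$ is constant, by \eqref{BH}. So the range of $T_zR-RT_z$, and hence that of $R-T_zRT_z^*$, lies in $\BC x$. Thus $R-T_zRT_z^*=\inn{\,\cdot\,}{y}x$ for some $y\in H^2$, which means that
\[
Rk_w=\ov{y(w)}\,xk_w\ands R^*k_w=\ov{x(w)}\,yk_w .
\]
Since $R$ and $R^*$ have dense range, $x$ and $y$ are outer. The identity $\im\inn{Rk_w}{k_w}=\|Rk_w\|^2$ says that $\im(x/y)=P[|x|^2]$. On $\BT$ this gives $1/(x\ov{y})=\om-i$ with $\om$ real, and $\om\in\cL$. In $\BD$ we have $\im(x\ov{y})>0$. The harmonic function $\log(x\ov{y})$ is the Poisson integral of its boundary values, because $x$ and $y$ are outer and its imaginary part is bounded. Hence $x\ov{y}=e_i\ov{e_{-i}}$ in $\BD$. So $\inn{Rk_w}{k_w}=\inn{R(i)k_w}{k_w}$ for all $w$, which implies $R=R(i)$. Therefore $L=D_+=D_-$ for this symbol $\om$, and (2) holds by Lemma \ref{L:rank}.

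If $L$ also extends $T_{\om'}^*$ with $\om'\in\cL$, then $L\subset T_{\om'}$. Applying \eqref{Tom} to $z^nf$ with $0\neq f\in\Dom(L)$, we get $(\om-\om')\ov{f}\in z^{n+1}N^+$ for all $n$, so $\om'=\om$. This proves (1) $\Rightarrow$ (2) and the uniqueness statements. The last claim of the theorem follows from Proposition \ref{P:Rov}.

Assume (2). Then $D_+=D_-$ by Lemma \ref{L:rank}, so $D_+$ is selfadjoint. The functions $e_ik_w$ with $w\neq0$ span a core, and $ze_ik_w=e_i(k_w-1)/\ov{w}\in\Dom(D_+)$. Now (1) follows from Lemma \ref{L:basic}.

Finally, the equivalence of (2) and (3) is an instance of the known relation between singular measures and weak type estimates; cf.\ \cite{HV81}. Apply the mean value property to the real part of the bounded function $sG_\pm/(s+G_\pm)$ and let $s\to\infty$. By dominated convergence,
\[
\si_\pm(\BT)=\re G_\pm(0)-\int\re G_\pm\,dm=\lim_{s\to\infty}\ s\int\frac{|G_\pm|^2}{|s+G_\pm|^2}\,dm .
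\]
The integrand is comparable to $\min\{1,|G_\pm|^2/s^2\}$. So the limit is zero if and only if $s\,m\{|G_\pm|>s\}\to0$. Since $|G_\pm|=e^{\pm\wtil{v}}$, the two conditions together are equivalent to (3).
\end{proof}

\end{document}
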